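\documentclass[a4paper,10pt,leqno]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\oS{{\overline{S}}}

\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}

\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{A dimension count and the addition-deletion theorems for multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abe, Terao and Wakefield extended Terao's addition-deletion theorems to
multiarrangements by means of the Euler multiplicity. We give a short proof
of their theorems, in every dimension and over every field. Addition and
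deletion follow together from one count of dimensions, and restriction follows
from the degree of one determinant. The only result we quote is Saito-Ziegler's
criterion.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}

Let $V$ be a vector space of dimension $\ell\ge 2$ over a field $\K$, and let
$S=\mathrm{Sym}(V^*)$. A \textit{multiarrangement} $(\A,m)$ in $V$ consists of
a finite set $\A$ of linear hyperplanes and a function $m:\A\to\Z_{>0}$. Write
$|m|$ for the sum of the values of $m$, and fix a linear form $\alpha_H$ with
kernel $H$ for each $H\in\A$. Ziegler \cite{Z} attached to $(\A,m)$ the
$S$-module
$$
D(\A,m)=\{\theta\in\Der_\K(S)\mid \theta(\alpha_H)\in\alpha_H^{m(H)}S
\ \text{ for every } H\in\A\}.
$$
It is graded, a derivation having degree $n$ when it sends $V^*$ into $S_n$.
If this module is free, then $(\A,m)$ is called \textit{free}, and the degrees
of a homogeneous basis form the multiset $\exp(\A,m)$ of \textit{exponents}.

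The addition-deletion theorems were found by Terao \cite{T} for $m\equiv 1$,
and by Abe, Terao and Wakefield \cite{ATW} for arbitrary $m$. The purpose of
this article is to simplify their proof. We begin with the statements.

Fix $H_0\in\A$ and put $x=\alpha_{H_0}$ and $m_0=m(H_0)$. A bar denotes the
image in $\oS=S/xS$. The \textit{deletion} $(\A',m')$ is obtained by lowering
the multiplicity of $H_0$ by one, and discarding $H_0$ if $m_0=1$. Let
$\A''=\{H\cap H_0\mid H\in\A\setminus\{H_0\}\}$. For $X\in\A''$, let $\A_X$ be
the set of hyperplanes of $\A$ containing $X$, and let $m_X=m|_{\A_X}$. Choose
the defining form $y_X$ of some member of $\A_X\setminus\{H_0\}$, so that
$\overline{y_X}$ defines $X$ in $H_0$. For $f\in\oS$ let $\nu_X(f)$ be the
exponent of $\overline{y_X}$ in $f$, with $\nu_X(0)=\infty$.

\begin{define}
\label{emult}
The \textit{Euler multiplicity} of $X\in\A''$ is
$$
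m^*(X)=\min\{\nu_X(\overline{\theta(y_X)})\mid\theta\in D(\A_X,m_X)\}.
$$
The multiarrangement $(\A'',m^*)$ in $H_0$ is called the \textit{restriction}.
\end{define}

This is the multiplicity of \cite[Definition 0.2]{ATW}, as we check in Remark
\ref{same}. From now on we abbreviate
$$
D=D(\A,m),\qquad D'=D(\A',m'),\qquad D''=D(\A'',m^*).
$$
Each $\theta\in D$ preserves $xS$, so it induces a derivation
$\overline{\theta}$ of $\oS$. The following five statements are Theorems
0.4--0.8 of \cite{ATW}.

\begin{theorem}
\label{basis}
If $D$ and $D'$ are free, then $D'$ has a homogeneous basis
$\eta,\theta_1,\ldots,\theta_{\ell-1}$ for which
$x\eta,\theta_1,\ldots,\theta_{\ell-1}$ is a basis for $D$.
\end{theorem}

\begin{theorem}[Deletion]
\label{deletion}
If $D$ and $D''$ are free and $\exp(\A,m)$ contains $\exp(\A'',m^*)$, then
$D'$ is free.
\end{theorem}

\begin{theorem}[Restriction]
\label{restriction}
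If $\eta,\theta_1,\ldots,\theta_{\ell-1}$ is a basis for $D'$ and
$x\eta,\theta_1,\ldots,\theta_{\ell-1}$ is a basis for $D$, then
$\overline{\theta_1},\ldots,\overline{\theta_{\ell-1}}$ is a basis for $D''$.
\end{theorem}

\begin{theorem}[Addition]
\label{addition}
If $D'$ and $D''$ are free and $\exp(\A',m')$ contains $\exp(\A'',m^*)$, then
$D$ is free.
\end{theorem}

\begin{theorem}[Addition-Deletion]
\label{main}
If two of the conditions below hold, then all three hold.
\begin{itemize}
\item[(i)] $(\A,m)$ is free with exponents $(d_1,\ldots,d_{\ell-1},d_\ell)$.
\item[(ii)] $(\A',m')$ is free with exponents $(d_1,\ldots,d_{\ell-1},d_\ell-1)$.
\item[(iii)] $(\A'',m^*)$ is free with exponents $(d_1,\ldots,d_{\ell-1})$.
\end{itemize}
\end{theorem}

The proof in \cite{ATW} is modeled on \cite[Chapter 4]{OT}. It orders the
exponents and modifies bases one element at a time, with separate arguments
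and case distinctions for addition and for deletion. We look instead at the
chain
$$
D'\supset D\supset xD'\supset xD.
$$
Up to a shift of degrees, $D'/xD'$ and $D/xD$ are built from the same two
pieces, $D'/D$ and $D/xD'$. The first piece embeds in $\oS$ and the second in
$D''$. The hypothesis of either theorem leaves no room for a cokernel, so both
embeddings are onto, and this produces all three bases at once.

The two embeddings are known, and we reprove them briefly. They are
Proposition 2.2 and Lemma 3.4 of \cite{ATW}, the latter extending Terao's
polynomial $B$. Abe recast the polynomial $B$ as an exact sequence, the
$B$-sequence, in \cite{A1}; see \cite{A2} for multiarrangements. The closest
later work is that of Abe and Denham \cite{AD}. Using sheaf cohomology and
induction on the rank, they show that $D/xD'\to D''$ is onto when $D'$ is
free, and that $D'/D\to\oS$ is onto when $D$ is free. Schenck \cite{S} related
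deletion and restriction to elementary modifications of bundles, and the
cokernel of a single restriction map is measured by dimension counts in
\cite{Y} and \cite{AK}. The determinant expansion in Lemma \ref{three} is
adapted from the proof of Ziegler's multirestriction theorem \cite{Z}. The
step we have not seen elsewhere is to count with both embeddings
simultaneously. With it we need no induction, cohomology, ordering of
exponents or basis extension lemma. Definition \ref{emult} also lets us do
without the freeness of multiarrangements of rank two.

The article is organized as follows. Section 1 constructs the two embeddings
and compares bases for $D$, $D'$ and $D''$. Section 2 contains the proofs of
Theorem \ref{basis} and Restriction Theorem \ref{restriction}. Section 3
contains the common proof of Deletion Theorem \ref{deletion} and Addition
Theorem \ref{addition}, followed by the proof of Theorem \ref{main}.

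\section{Preliminaries}

We write $f\doteq g$ when $f\in\K^*g$. Choose coordinates
$x_1=x,x_2,\ldots,x_\ell$. Given $\ell$ derivations, let
$M(\theta_1,\ldots,\theta_\ell)$ be the matrix $(\theta_j(x_i))_{i,j}$. Put
$Q(\A,m)=\prod_{H\in\A}\alpha_H^{m(H)}$. The following standard criterion
holds for every multiarrangement; see \cite[Theorem 8]{Z} and
\cite[Theorem 4.19]{OT}.

\begin{theorem}[Saito-Ziegler's criterion]
\label{saito}
For $\theta_1,\ldots,\theta_\ell\in D(\A,m)$, the polynomial $Q(\A,m)$ divides
$\det M(\theta_1,\ldots,\theta_\ell)$. The quotient lies in $\K^*$ exactly when
$\theta_1,\ldots,\theta_\ell$ is a basis for $D(\A,m)$. In particular, the
exponents of a free multiarrangement add up to $|m|$.
\end{theorem}

Let $X\in\A''$ and $y=y_X$. Every $H\in\A_X\setminus\{H_0\}$ has
$\alpha_H=ax+cy$ with $a\in\K$ and $c\in\K^*$. Hence $m^*(X)$ is independent of
the choice of $y$. Put
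$$
P_X=\prod_{H\in\A_X\setminus\{H_0\}}\alpha_H^{m(H)},\qquad n_X=\deg P_X,
$$
so that $\overline{P_X}\doteq\overline{y}^{\,n_X}$. In any coordinates
beginning with $x,y$, the derivation $P_X\partial_y$ belongs to $D(\A_X,m_X)$.
Also $y$ divides $\theta(y)$ for every $\theta$ in this module. Thus
$1\le m^*(X)\le n_X$.

\begin{rem}
\label{same}
In \cite{ATW} one takes coordinates $z_1,\ldots,z_\ell$ with
$X=\{z_1=z_2=0\}$ and a homogeneous basis
$\theta_X,\psi_X,\partial_{z_3},\ldots,\partial_{z_\ell}$ for $D(\A_X,m_X)$ in
which $x$ divides $\psi_X$ but not $\theta_X$. The Euler multiplicity is defined
there as $\deg\theta_X$. Every member of this basis other than $\theta_X$ sends
$y$ into $xS$. So $\overline{\theta_X(y)}$ divides $\overline{\theta(y)}$ for
all $\theta\in D(\A_X,m_X)$, and in particular it divides
$\overline{y}^{\,n_X}$. Therefore
$\overline{\theta_X(y)}\doteq\overline{y}^{\,m^*(X)}$ and
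$\deg\theta_X=m^*(X)$.
\end{rem}

Write $Q$, $Q'$ and $Q^*$ for the polynomials $Q(\A,m)$, $Q(\A',m')$ and
$Q(\A'',m^*)$. Define
$$
P=\prod_{X\in\A''}P_X,\qquad
B=\prod_{X\in\A''}\overline{y_X}^{\,n_X-m^*(X)},\qquad
b=|m'|-|m^*|.
$$
Each $H\in\A\setminus\{H_0\}$ lies in exactly one $\A_X$, so
\begin{equation}
\label{Q}
Q=xQ'=x^{m_0}P,\qquad \overline{P}\doteq BQ^*,\qquad b=m_0-1+\deg B.
\end{equation}

\begin{prop}
\label{maps}
\begin{itemize}
\item[(1)] The formula $\pi(\theta)=\overline{\theta}$ defines an $S$-linear map
$\pi:D\to D''$. It preserves degrees and its kernel is $xD'$.
\item[(2)] The formula $\rho(\eta)B=\overline{\eta(x)/x^{m_0-1}}$ defines an
$S$-linear map $\rho:D'\to\oS$. It lowers degrees by $b$ and its kernel is $D$.
\end{itemize}
\end{prop}

\noindent
\textbf{Proof.}
(1) Since $D\subset D(\A_X,m_X)$ for all $X$, Definition \ref{emult} gives
$\overline{\theta}\in D''$. We have $\overline{\theta}=0$ exactly when
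$\theta=x\eta$ for a derivation $\eta$, and $x\eta\in D$ is equivalent to
$\eta\in D'$.

(2) Let $\eta\in D'$ and $f=\overline{\eta(x)/x^{m_0-1}}$. Only the divisibility
of $f$ by $B$ needs proof. Fix $X\in\A''$, write $y=y_X$, and take
$\theta\in D(\A_X,m_X)$ attaining the minimum in Definition \ref{emult}.
Consider the polynomial
$$
\Delta=\frac{\eta(x)\theta(y)-\theta(x)\eta(y)}{x^{m_0-1}}.
$$
For $H\in\A_X\setminus\{H_0\}$, replacing $y$ by $\alpha_H=ax+cy$ multiplies
$\Delta$ by $c\ne0$. Hence $\alpha_H^{m(H)}$ divides $\Delta$, and therefore so
does $P_X$. As $x^{m_0}$ divides $\theta(x)$, we have
$\overline{\Delta}=f\,\overline{\theta(y)}$. Thus $\nu_X(f)+m^*(X)\ge n_X$ for
every $X$, which says that $B$ divides $f$.
\owari
\medskip

\begin{lemma}
\label{three}
For $\eta\in D'$ and $\theta_1,\ldots,\theta_{\ell-1}\in D$, consider the
conditions
\begin{itemize}
\item[(a)] $\eta,\theta_1,\ldots,\theta_{\ell-1}$ is a basis for $D'$;
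\item[(b)] $x\eta,\theta_1,\ldots,\theta_{\ell-1}$ is a basis for $D$;
\item[(c)] $\rho(\eta)\in\K^*$, and
$\overline{\theta_1},\ldots,\overline{\theta_{\ell-1}}$ is a basis for $D''$.
\end{itemize}
Then (a) and (b) are equivalent and imply (c). For homogeneous derivations all
three are equivalent.
\end{lemma}

\noindent
\textbf{Proof.}
By Theorem \ref{saito} there are $u\in S$ and $v\in\oS$ with
$$
\det M(\eta,\theta_1,\ldots,\theta_{\ell-1})=uQ',\qquad
\det M(\overline{\theta_1},\ldots,\overline{\theta_{\ell-1}})=vQ^*.
$$
Each of (a) and (b) means that $u\in\K^*$, and (c) means that
$\rho(\eta)v\in\K^*$. Divide the first row of the first matrix by $x^{m_0-1}$
and reduce the matrix modulo $x$. That row becomes $(\rho(\eta)B,0,\ldots,0)$,
so $\overline{u}\,\overline{P}=\rho(\eta)B\cdot vQ^*$. By (\ref{Q}),
$$
\overline{u}\doteq\rho(\eta)\,v.
$$
Now $u\in\K^*$ implies $\overline{u}\in\K^*$, and the converse holds when $u$ is
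homogeneous.
\owari

\section{Restriction}

Restriction Theorem \ref{restriction} is contained in the implication
(b) $\Rightarrow$ (c) of Lemma \ref{three}. It remains to show that bases of the
required form exist.
\medskip

\noindent
\textbf{Proof of Theorem \ref{basis}.}
Take homogeneous bases $\xi_1,\ldots,\xi_\ell$ for $D$ and
$\zeta_1,\ldots,\zeta_\ell$ for $D'$. Since $xD'\subset D$, we can write
$x\zeta_j=\sum_i c_{ij}\xi_i$ with homogeneous $c_{ij}\in S$. Theorem
\ref{saito} gives $x^\ell Q'\doteq\det(c_{ij})\,Q$, that is,
$$
\det(c_{ij})\doteq x^{\ell-1}.
$$
This determinant has size $\ell$ and degree $\ell-1$, so some entry $c_{ij}$ is
a nonzero constant. Replacing $\xi_i$ by $x\zeta_j$ then gives another basis for
$D$. This is condition (b) of Lemma \ref{three} with $\eta=\zeta_j$, and (a)
follows.
\owari

\section{Addition and Deletion}

\noindent
\textbf{Proof of Deletion Theorem \ref{deletion} and Addition Theorem
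\ref{addition}.}
Consider the chain $D'\supset D\supset xD'\supset xD$. By Proposition
\ref{maps}, its successive quotients are isomorphic to $\rho(D')$, $\pi(D)$ and
$\rho(D')$, with degrees raised by $b$, $0$ and $b+1$. Taking dimensions over
$\K$ in degree $n$, we get
\begin{align}
\dim(D'/xD')_n&=\dim\pi(D)_n+\dim\rho(D')_{n-b}
\le\dim D''_n+\dim\oS_{n-b},\label{add}\\
\dim(D/xD)_n&=\dim\pi(D)_n+\dim\rho(D')_{n-b-1}
\le\dim D''_n+\dim\oS_{n-b-1}.\label{del}
\end{align}
In the Addition Theorem, $\exp(\A',m')$ consists of $\exp(\A'',m^*)$ and one
further exponent, which must be $|m'|-|m^*|=b$. The free $\oS$-modules $D'/xD'$
and $D''\oplus\oS(-b)$ thus have bases of the same degrees, and (\ref{add}) is an
equality for all $n$. In the Deletion Theorem, the further exponent of $(\A,m)$
is $|m|-|m^*|=b+1$, and (\ref{del}) is an equality for all $n$.

Either way, $\pi(D)=D''$ and $\rho(D')=\oS$. Choose homogeneous
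$\theta_1,\ldots,\theta_{\ell-1}\in D$ lifting a homogeneous basis for $D''$, and
a homogeneous $\eta\in D'$ with $\rho(\eta)=1$. They satisfy condition (c) of
Lemma \ref{three}, so $D'$ and $D$ are both free.
\owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main}.}
Whichever two conditions are assumed, the proof above or that of Theorem
\ref{basis} yields homogeneous derivations satisfying (a), (b) and (c) of Lemma
\ref{three}. By (c), $\deg\eta=b$. So $(\A,m)$, $(\A',m')$ and $(\A'',m^*)$ are
free with exponents
$$
(E,b+1),\qquad (E,b),\qquad E,
$$
where $E=(\deg\theta_1,\ldots,\deg\theta_{\ell-1})$. If (iii) is assumed, then
$E=(d_1,\ldots,d_{\ell-1})$, and the other assumed condition gives $d_\ell=b+1$.
If (i) and (ii) are assumed, then $d_\ell$ is the only number occurring more
often in $\exp(\A,m)$ than in $\exp(\A',m')$. Again $d_\ell=b+1$, and hence
$E=(d_1,\ldots,d_{\ell-1})$.
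\owari

\begin{rem}
Since $\dim(D/xD)_n=\dim D_n-\dim D_{n-1}$, and likewise for $D'$, the count
uses only the Hilbert function of $D$ or $D'$. It therefore proves a little
more. Let $(\A'',m^*)$ be free with exponents $(d_1,\ldots,d_{\ell-1})$, and put
$F=\bigoplus_i S(-d_i)$. If $D'$ has the Hilbert function of $F\oplus S(-b)$, or
$D$ has that of $F\oplus S(-b-1)$, then $D$ and $D'$ are both free.
\end{rem}

\end{document}
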